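\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Weyl curves and Gram matrices]
{A short proof of the classification of simple symmetric operators by Weyl curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By reading the Taylor coefficients of a Nevanlinna curve as entries of a Gram matrix, we give a short proof of Y.~Wang's theorem that Weyl curves classify simple symmetric operators and that every Nevanlinna curve occurs. The deficiency indices may be unequal or infinite, and the domain need not be dense. Existence, simplicity and uniqueness of the operator all come from this one matrix, whose positivity is checked by an integration over a circle. We use no reproducing kernels, integral representations, Hardy spaces or boundary values of analytic functions. The argument also shows that each congruence between Weyl curves is induced by exactly one unitary map.
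\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The deficiency indices $(n_+,n_-)$ of von Neumann decide whether a symmetric operator has self-adjoint extensions, but they are far from determining the operator. In 1946 Liv\v{s}ic found a finer invariant, the characteristic function, which determines a simple operator with indices $(1,1)$ up to unitary equivalence \cite{Liv}. His theorem was later extended to higher indices and recast in terms of Weyl functions. For the case $n_+=n_-$, see \cite{AMR,DM} and \cite[Chap.~4]{BHS}.

All these functions depend on auxiliary choices. In \cite{W1}, Wang replaced them with an intrinsic object, the \emph{Weyl curve}, which is a holomorphic curve in a symmetric space of type $I_{n_+,n_-}$. His main theorem \cite[Thm.~5.3]{W1} says that the Weyl curve, up to congruence, is a complete unitary invariant of a simple symmetric operator, and that every holomorphic map from the upper half plane to that space arises in this way. The goal of this paper is a short and self-contained proof of the whole statement (Thm.~\ref{main}).

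Three routes to such a theorem are available. The first, taken in \cite{W1} and for equal indices in \cite{BHS}, constructs a reproducing kernel Hilbert space over both half planes. One then has to find the adjoint of a multiplication operator, its deficiency subspaces and its boundary maps. The second goes by the Cayley transform to the theory of unitary colligations \cite{Bro}. Here the lurking isometry argument \cite{AM} gives existence quickly from a Pick kernel, but the result must be cut down to its simple part, and uniqueness is a separate computation. The third is the Sz.-Nagy--Foias model \cite{NF}. Its most economical forms rest on the unitary couplings of Adamjan and Arov \cite{AA} and on Pavlov's symmetric model \cite{Pav}; see \cite{Vas,NV} and \cite[\S~4]{BDF}.

The third route is the closest to ours, and we borrow its geometric device, the coupling of two shifts. In that theory a coupling is described by an operator-valued $L^\infty$ function on the circle. This function is obtained from Fourier representations of the shifts and identified with the boundary values of the characteristic function, and the operator is rebuilt in a space of $L^2$ functions.

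Our observation is that \emph{for the classification theorem this function theory can be left out}. The point of the curve at $\lambda=i$ supplies a coordinate chart. In this chart the Taylor coefficients of the Weyl curve are exactly the inner products between the two shifts. They form a Gram matrix
\[
\begin{pmatrix} Id & L^*\\ L & Id\end{pmatrix},\qquad L \text{ a triangular block Toeplitz matrix},
\]
and the theorem reduces to the fact that a positive semidefinite matrix is the Gram matrix of a spanning family of vectors, unique up to a unitary map. Simplicity of the operator is just the spanning condition. Compared with the first two routes, we need no kernel, no model for the adjoint and no removal of a self-adjoint part. Compared with the third, we need no Fourier representations, boundary values or function model. The one analytic estimate left is \eqref{positive}.

The individual tools are classical and we claim only the shortcut. Formula \eqref{weyl} is the characteristic function of a partial isometry, whose relation to Weyl curves is also discussed in \cite{W2}. Lemma~\ref{core} is a special case of the correspondence between couplings and colligations \cite{AA}, \cite[\S~4.5]{BDF}, and its first part is Sch\"affer's dilation \cite{Sch}. The matrix above is the coefficient form of the weight in Pavlov's model. Its positivity is proved as in the Carath\'eodory--Toeplitz problem, and the passage to a Hilbert space is that of Kolmogorov and Naimark. All of this is proved below; from \cite{W1} we take only definitions.

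Here is the plan. In \S~\ref{sec2} we put Nevanlinna curves in a normal form, and in \S~\ref{sec3} we compute the Weyl curve from the Cayley transform. The main theorem is stated and proved in \S~\ref{sec4}. The last section \S~\ref{sec5} contains a consequence for symmetries and two examples.

\begin{center}
\textbf{Conventions and notations}
\end{center}

Hilbert spaces are complex and separable, possibly of finite dimension, and $\ip{\cdot}{\cdot}$ is linear in the first variable. The symbol $\oplus$ always denotes an orthogonal sum, $P_M$ is the orthogonal projection onto $M$, and $\mathbb{B}(H_1,H_2)$ is the space of bounded operators. To \emph{span} means to have dense linear span. Symmetric operators are closed but not necessarily densely defined. Such an operator in $H$ is \emph{simple} if it has no decomposition $T_1\oplus T_2$ w.r.t. $H=M\oplus M^\bot$ with $M\neq0$ and $T_1$ self-adjoint. Throughout, a point $\lambda$ of the upper half plane $\mathbb{C}_+$ and a point $z$ of the open unit disc $\mathbb{D}$ are related by
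\[z=\frac{\lambda-i}{\lambda+i}.\]

\section{Nevanlinna curves and their normal form}\label{sec2}
This section recalls the definition of a Nevanlinna curve and reduces congruence to a change of orthonormal bases. The material is standard.

Fix Hilbert spaces $H_\pm$ of dimensions $n_\pm$, where $1\leq n_\pm\leq\infty$. The space $\mathbb{H}=H_+\oplus H_-$ with the form
\begin{equation}\label{form}
[(e,f),(e',f')]=i\ip{e}{e'}-i\ip{f}{f'}
\end{equation}
is called a \emph{standard} strong symplectic Hilbert space. A \emph{symplectic isomorphism} is a bounded invertible linear map preserving the forms, and $M^{\bot_s}$ denotes the orthogonal complement of $M$ w.r.t. the form.

A closed subspace $M\subset\mathbb{H}$ is \emph{completely positive-definite} if $-i[\xi,\xi]\geq c\|\xi\|^2$ on $M$ for some $c>0$. Let $W_+(\mathbb{H})$ be the set of maximal such subspaces. For $\xi=(e,f)$ the inequality reads $(1+c)\|f\|^2\leq(1-c)\|e\|^2$. So it says that $M$ is the graph of an operator of norm $<1$ from a closed subspace of $H_+$ to $H_-$. As this operator can be extended by zero, $M$ is maximal exactly when the domain is all of $H_+$. Thus $W_+(\mathbb{H})$ is the open unit ball of $\mathbb{B}(H_+,H_-)$, and this gives it its complex structure.

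\begin{definition}
A Nevanlinna curve of genus $(n_+,n_-)$ is a holomorphic map $N:\mathbb{C}_+\to W_+(\mathbb{H})$. Two curves $N,N'$ are congruent if $N'(\lambda)=gN(\lambda)$ for all $\lambda$ and some symplectic automorphism $g$ of $\mathbb{H}$. We call $N$ normalized if $N(i)=H_+$.
\end{definition}
Scalars act trivially on subspaces, so the congruence classes are the $\mathbb{PU}(n_+,n_-)$-orbits of \cite{W1}. A normalized curve is the same thing as a holomorphic function $B:\mathbb{D}\to\mathbb{B}(H_+,H_-)$ with $\|B(z)\|<1$ and $B(0)=0$, via $N(\lambda)=\operatorname{graph}B(z)$.

\begin{lemma}\label{normal}
i) Symplectic automorphisms act holomorphically on $W_+(\mathbb{H})$, and every Nevanlinna curve is congruent to a normalized one.\\
ii) A symplectic isomorphism $H_+\oplus H_-\to H_+'\oplus H_-'$ between standard spaces which maps $H_+$ onto $H_+'$ has the form $u\oplus v$ with $u,v$ unitary. It maps the graph of $B$ onto the graph of $vBu^{-1}$.
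\end{lemma}
\begin{proof}
i) An automorphism $g=(g_{jk})$ preserves $W_+(\mathbb{H})$, so it maps the graph of a $B$ with $\|B\|<1$ onto another graph over $H_+$. Hence $g_{11}+g_{12}B$ is invertible, and $g$ acts by the holomorphic map $B\mapsto(g_{21}+g_{22}B)(g_{11}+g_{12}B)^{-1}$. If $N(i)$ is the graph of $R$, then
\[
g=\begin{pmatrix}Id&R^*\\R&Id\end{pmatrix}
\begin{pmatrix}(Id-R^*R)^{-1/2}&0\\0&(Id-RR^*)^{-1/2}\end{pmatrix}
\]
is invertible because $\|R\|<1$, preserves \eqref{form}, and maps $H_+$ onto $N(i)$. So $g^{-1}N$ is normalized.

ii) The map also takes $H_-=H_+^{\bot_s}$ onto $H_-'$, and by \eqref{form} it is isometric on each summand. The last claim is immediate.
\end{proof}

\section{Symmetric operator and its Cayley transform}\label{sec3}
The purpose of this section is to express simplicity and the Weyl curve in terms of a partial isometry. We work with graphs, so non-dense domains need no separate treatment.

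Equip $H\oplus H$ with the form $[(x,y),(x',y')]=\ip{y}{x'}-\ip{x}{y'}$. An operator $T$ in $H$ is symmetric if and only if its graph $A_T$ is closed and isotropic, i.e., $A_T\subset A_T^{\bot_s}$. It is self-adjoint if and only if $A_T=A_T^{\bot_s}$. The form descends to $\mathcal{B}_T=A_T^{\bot_s}/A_T$, and the \emph{Weyl curve} of $T$ is
\[
W_T(\lambda)=\text{the image in $\mathcal{B}_T$ of }\{(x,\lambda x)\mid x\in H\}\cap A_T^{\bot_s},\qquad\lambda\in\mathbb{C}_+.
\]
For densely defined $T$, this is the image of $\ker(T^*-\lambda)$ in $D(T^*)/D(T)$.

We make the unitary change of coordinates
\begin{equation}\label{cayley}
p=\frac{y+ix}{\sqrt2},\qquad q=\frac{y-ix}{\sqrt2},
\end{equation}
which turns the form into $i\ip{p}{p'}-i\ip{q}{q'}$. A subspace is then isotropic if and only if $p\mapsto q$ is an isometry on it. Extending this isometry by zero, we get a bijection between closed isotropic subspaces $A$ and partial isometries $V$ on $H$:
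\[
A=\{(h,Vh)\mid h\perp E\},\qquad\text{where }E=\ker V,\quad F=\ker V^*.
\]
Recall that $V^*V=Id-P_E$ and $VV^*=Id-P_F$. A pair $(p,q)$ lies in $A^{\bot_s}$ if and only if $\ip{p}{h}=\ip{q}{Vh}$ for all $h\perp E$, i.e., $p-P_Ep=V^*q$. In that case $V(p-P_Ep)=q-P_Fq$. Therefore
\begin{equation}\label{adjoint}
A^{\bot_s}=\{(p,q)\mid p-P_Ep=V^*q\}=A\oplus\{(e,f)\mid e\in E,\ f\in F\}.
\end{equation}

When $A=A_T$, we call $V$ the \emph{Cayley transform} of $T$. By \eqref{adjoint}, the map $(p,q)\mapsto(P_Ep,P_Fq)$ identifies $\mathcal{B}_T$ with the standard space $E\oplus F$. The deficiency indices of $T$ are $n_+=\dim E$ and $n_-=\dim F$.

A closed subspace $M\subset H$ is a \emph{unitary part} of $V$ if it reduces $V$ and $V|_M$ is unitary. Equivalently, $M\perp E$ and $VM=M$; indeed these conditions give $V^*M=V^*VM=M$. We call $V$ \emph{completely non-unitary} if its only unitary part is $0$.

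\begin{proposition}\label{simple}
The Cayley transform is a bijection from simple symmetric operators in $H$ onto completely non-unitary partial isometries on $H$. A unitary map intertwines two such operators if and only if it intertwines their Cayley transforms.
\end{proposition}
\begin{proof}
The subspace $A$ is the graph of an operator if and only if it has no nonzero element with $x=0$, i.e., with $p=q$. This means $\ker(V-Id)=0$. It holds for completely non-unitary $V$, since $\ker(V-Id)$ is a unitary part.

The change \eqref{cayley} commutes with $Y\oplus Y$ for every bounded operator $Y$. Taking $Y$ unitary gives the second claim. Taking $Y=P_M$ shows that $T=T_1\oplus T_2$ w.r.t. $M\oplus M^\bot$ if and only if $M$ reduces $V$, in which case $V|_M$ is the Cayley transform of $T_1$. By \eqref{adjoint}, $T_1$ is self-adjoint if and only if $V|_M$ is unitary.
\end{proof}

\begin{proposition}\label{curve}
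In $\mathcal{B}_T=E\oplus F$, the subspace $W_T(\lambda)$ is the graph of
\begin{equation}\label{weyl}
B_V(z)=zP_F(Id-zV^*)^{-1}|_E=\sum_{m\geq0}z^{m+1}P_FV^{*m}|_E,
\end{equation}
and $\|B_V(z)\|\leq|z|$. In particular, $W_T$ is a normalized Nevanlinna curve.
\end{proposition}
\begin{proof}
The equation $y=\lambda x$ becomes $q=zp$. Since the range of $V^*$ is orthogonal to $E$, \eqref{adjoint} shows that $(p,zp)\in A^{\bot_s}$ if and only if $e:=(Id-zV^*)p$ lies in $E$, and then $e=P_Ep$. So $p=(Id-zV^*)^{-1}e$ with $e\in E$ arbitrary, and the class of $(p,zp)$ is $(e,B_V(z)e)$. Evaluating the form on this element gives
\[
\|e\|^2-\|B_V(z)e\|^2=(1-|z|^2)\|p\|^2\geq(1-|z|^2)\|e\|^2.\qedhere
\]
\end{proof}

Any symplectic isomorphism $\Phi:\mathcal{B}_T\to\mathbb{H}$ thus gives a Nevanlinna curve $\Phi W_T$. Two choices of $\Phi$ differ by an automorphism of $\mathbb{H}$. Hence the congruence class of $\Phi W_T$ depends only on $T$. It is the \emph{Weyl class} $[W_T]$.

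\section{Symmetric operator and its Gram matrix}\label{sec4}
We can now state the theorem of \cite{W1}.
\begin{theorem}\label{main}
Let $1\leq n_\pm\leq\infty$. The map $T\mapsto[W_T]$ induces a bijection from the unitary equivalence classes of simple symmetric operators with deficiency indices $(n_+,n_-)$, densely defined or not, onto the congruence classes of Nevanlinna curves of genus $(n_+,n_-)$.
\end{theorem}
For the proof, we attach the same kind of object to an operator and to a curve.

\subsection{The coupling of an operator}
\begin{definition}
A coupling consists of a unitary operator $U$ on a Hilbert space $K$ and closed subspaces $E,F\subset K$ such that the spaces $E_j=U^jE$ and $F_k=U^kF$, $j,k\in\mathbb{Z}$, satisfy
\begin{equation}\label{orth}
E_j\perp E_k\ \text{ and }\ F_j\perp F_k\quad(j\neq k),\qquad E_j\perp F_k\quad(j>k).
\end{equation}
It is minimal if these spaces span $K$. Its coefficients are $C_m=P_FU^{-m}|_E$, $m\in\mathbb{Z}$.
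\end{definition}
Thus $C_m=0$ for $m<0$, and the coefficients determine the whole Gram matrix:
\begin{equation}\label{gram}
\begin{gathered}
\ip{U^je}{U^ke'}=\delta_{jk}\ip{e}{e'},\qquad\ip{U^jf}{U^kf'}=\delta_{jk}\ip{f}{f'},\\
\ip{U^je}{U^kf}=\ip{C_{k-j}e}{f}\qquad(e,e'\in E,\ f,f'\in F).
\end{gathered}
\end{equation}

Given a coupling, define $H$ by
\begin{equation}\label{K}
K=\cdots\oplus F_{-2}\oplus F_{-1}\oplus H\oplus E_1\oplus E_2\oplus\cdots.
\end{equation}
By \eqref{orth}, $H$ contains $E$ and $F$. The space $H\ominus E$ is the orthogonal complement of all $E_j,F_k$ with $j\geq0>k$, and $H\ominus F$ is that of all $E_j,F_k$ with $j>0\geq k$. So $U$ maps $H\ominus E$ onto $H\ominus F$. Consequently
\[V=U(Id-P_E)|_H\]
is a partial isometry on $H$ with $\ker V=E$ and $\ker V^*=F$. We call it the \emph{core} of the coupling.

\begin{lemma}\label{core}
i) Every partial isometry is the core of a coupling.\\
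ii) The core $V$ of a coupling satisfies $B_V(z)=\sum_{m\geq0}C_mz^{m+1}$.\\
iii) A coupling is minimal if and only if its core is completely non-unitary.
\end{lemma}
\begin{proof}
i) Given $V$ on $H$, put $E_0=\ker V$ and $F_0=\ker V^*$. Define $K$ by \eqref{K}, with copies $E_j$ of $E_0$ and $F_k$ of $F_0$. Let $U$ be $V$ on $H\ominus E_0$, and let it move $E_j$ ($j\geq0$) and $F_k$ ($k<0$) identically onto the copy with the next index. Then $U$ is unitary. For $j>0$, both $E_j$ and $F_{-j}$ are orthogonal to $E_0$ and $F_0$. Applying powers of $U$ gives \eqref{orth}, and the core is $V$.

ii) The space $D=\bigoplus_{j>0}E_j$ is $U$-invariant, and $Uh-Vh=UP_Eh\in D$ for $h\in H$. By induction, $U^mf-V^mf\in D$ for $f\in F$ and $m\geq0$. As $D\perp E$, we get $\ip{C_me}{f}=\ip{e}{U^mf}=\ip{e}{V^mf}$ for $e\in E$. Now compare with \eqref{weyl}.

iii) Let $M_0$ be the orthogonal complement of all the $E_j$ and $F_k$. Then $M_0\subset H\ominus E$ and $VM_0=UM_0=M_0$, so $M_0$ is a unitary part. Conversely, a unitary part $M$ is orthogonal to $E$ and $F$ and satisfies $UM=VM=M$. Hence $M\subset M_0$.
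\end{proof}

\subsection{The coupling of a curve}
\begin{lemma}\label{exist}
Let $B(z)=\sum_{m\geq0}C_mz^{m+1}$ be a holomorphic function from $\mathbb{D}$ to $\mathbb{B}(H_+,H_-)$ with $\|B(z)\|\leq1$. Then there is a minimal coupling whose coefficients are the $C_m$, under unitary identifications of $E$ with $H_+$ and of $F$ with $H_-$.
\end{lemma}
\begin{proof}
Put $C_m=0$ for $m<0$. On finitely supported sequences $\xi=(e_j,f_j)_{j\in\mathbb{Z}}$ in $H_+\oplus H_-$, consider the Hermitian form dictated by \eqref{gram}:
\[
Q(\xi)=\sum_j\big(\|e_j\|^2+\|f_j\|^2\big)+2\Re\sum_{j,k}\ip{C_{k-j}e_j}{f_k}.
\]
Let $a(\zeta)=\sum_j\zeta^je_j$ and $b(\zeta)=\sum_k\zeta^{k+1}f_k$, and let $\sigma$ be normalized arc length on $|\zeta|=1$. For $0<r<1$, termwise integration gives
\begin{equation}\label{positive}
\begin{aligned}
2\Big|\sum_{j,k}r^{k-j+1}\ip{C_{k-j}e_j}{f_k}\Big|
&=2\Big|\int\ip{B(r\zeta)a(\zeta)}{b(\zeta)}\,d\sigma\Big|\\
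&\leq\int\big(\|a\|^2+\|b\|^2\big)\,d\sigma=\sum_j\big(\|e_j\|^2+\|f_j\|^2\big).
\end{aligned}
\end{equation}
The sum on the left is finite, so letting $r\to1$ yields $Q\geq0$.

Factor out the null vectors of $Q$ and complete, to obtain a Hilbert space $K$. Translation by one step to the right is a bijection preserving $Q$, so it induces a unitary operator $U$ on $K$. The spaces $H_+$ and $H_-$, placed at position $0$, embed isometrically in $K$; call their images $E$ and $F$. The class of $\xi$ is $\sum_j(U^je_j+U^jf_j)$. Hence the spaces $U^jE$, $U^kF$ span $K$, and \eqref{gram} holds by the definition of $Q$. This includes \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
\emph{The map is well defined.} If a unitary map $Y$ intertwines $T$ and $T'$, then $Y\oplus Y$ preserves the form, maps $A_T$ onto $A_{T'}$ and preserves the equation $y=\lambda x$. So it induces a symplectic isomorphism $\mathcal{B}_T\to\mathcal{B}_{T'}$ taking $W_T$ to $W_{T'}$.

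\emph{It is surjective.} By Lemma~\ref{normal}, a given congruence class contains a normalized curve, say the graph of $B(z)$. Take the minimal coupling of Lemma~\ref{exist}. By Lemma~\ref{core}, its core $V$ is completely non-unitary and $B_V=B$. By Prop.~\ref{simple}, $V$ is the Cayley transform of a simple symmetric operator. This operator has indices $(\dim E,\dim F)=(n_+,n_-)$, and by Prop.~\ref{curve} it has the given Weyl class.

\emph{It is injective.} Let $T,T'$ be simple with Cayley transforms $V,V'$, and suppose $[W_T]=[W_{T'}]$. Then some symplectic isomorphism $\Psi:E\oplus F\to E'\oplus F'$ takes $W_T(\lambda)$ to $W_{T'}(\lambda)$ for all $\lambda$. At $\lambda=i$ this says $\Psi E=E'$. By Lemma~\ref{normal} and Prop.~\ref{curve}, $\Psi=u\oplus v$ with $u,v$ unitary and $B_{V'}=vB_Vu^{-1}$.

Choose couplings with cores $V$ and $V'$. By Prop.~\ref{simple} and Lemma~\ref{core}, they are minimal and $C_m'=vC_mu^{-1}$. By \eqref{gram}, the assignment
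\[
U^je\mapsto(U')^jue,\qquad U^kf\mapsto(U')^kvf
\]
preserves all inner products. By minimality it extends to a unitary map $X:K\to K'$. We have $XU=U'X$, $XE_j=E_j'$ and $XF_k=F_k'$. Therefore $XH=H'$, and $X|_H$ intertwines the cores $V$ and $V'$. By Prop.~\ref{simple}, it intertwines $T$ and $T'$.
\end{proof}

\emph{Remark}. The proof uses neither separability nor the assumption $n_\pm\geq1$. So the theorem holds for any pair of cardinal numbers $(n_+,n_-)$.

\section{Symmetries and examples}\label{sec5}
The proof above identifies the unitary equivalences themselves, and not only the equivalence classes.
\begin{corollary}
Let $T,T'$ be simple symmetric operators. Every symplectic isomorphism $\Psi:\mathcal{B}_T\to\mathcal{B}_{T'}$ taking $W_T$ to $W_{T'}$ is induced by exactly one unitary map intertwining $T$ and $T'$.
\end{corollary}
\begin{proof}
A unitary intertwiner $Y$ induces $Y|_E\oplus Y|_F$ on $\mathcal{B}_T=E\oplus F$. So the map $X|_H$ above induces $u\oplus v=\Psi$. For uniqueness, suppose that a unitary operator $Y$ on $H$ commutes with $V$, hence with $V^*$, and is the identity on $E$ and $F$. Then $\ker(Y-Id)^\bot$ reduces $V$ and is orthogonal to $E$ and $F$. It is thus a unitary part, and so $Y=Id$.
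\end{proof}
\emph{Remark}. Taking $T'=T$, we see that the unitary operators commuting with $T$ form a group isomorphic to the pointwise stabilizer of $W_T$ among the symplectic automorphisms of $\mathcal{B}_T$; compare \cite[\S~7]{W1}.

\begin{example}
For a constant curve, all $C_m$ vanish. The spaces $E_j$, $F_k$ are then mutually orthogonal, and $H=\bigoplus_{j\leq0}E_j\oplus\bigoplus_{k\geq0}F_k$. So $V$ is the sum of a backward shift of multiplicity $n_+$ and a forward shift of multiplicity $n_-$. If one of the indices is zero, every curve is constant, and we recover von Neumann's description of simple maximal symmetric operators.
\end{example}

\begin{example}
Let $H_\pm=\mathbb{C}$ and $B(z)=z^d$ with $d\geq1$. Let $e,f\in K$ be the images of $1\in H_\pm$. Then \eqref{gram} gives $\ip{e}{U^{d-1}f}=1$, so $e=U^{d-1}f$. The space $H$ has the orthonormal basis $f,Uf,\dots,U^{d-1}f$, and $V$ is a nilpotent Jordan block. The operator $T$ acts in $\mathbb{C}^d$ with a domain of dimension $d-1$. Thus null vectors of $Q$ and non-dense domains already occur for the simplest non-constant curves.
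\end{example}

\begin{thebibliography}{99}
\bibitem{AA} V.~M. Adamjan and D.~Z. Arov, \emph{On unitary couplings of semiunitary operators}, Mat. Issled. \textbf{1} (1966), no.~2, 3--64; English transl., Amer. Math. Soc. Transl. (2) \textbf{95} (1970), 75--129.

\bibitem{AM} J.~Agler and J.~E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem{AMR} A.~Aleman, R.~T.~W. Martin and W.~T. Ross, \emph{On a theorem of Liv\v{s}ic}, J. Funct. Anal. \textbf{264} (2013), 999--1048; arXiv:1209.4497.

\bibitem{BHS} J.~Behrndt, S.~Hassi and H.~de Snoo, \emph{Boundary Value Problems, Weyl Functions, and Differential Operators}, Birkh\"auser, 2020.

\bibitem{BDF} S.~S. Boiko, V.~K. Dubovoy, B.~Fritzsche, B.~Kirstein, C.~M\"adler and K.~M\"uller, \emph{Characteristic function, Schur interpolation problem and Darlington synthesis}, arXiv:2312.17177.

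\bibitem{Bro} M.~S. Brodskii, \emph{Unitary operator colligations and their characteristic functions}, Russian Math. Surveys \textbf{33} (1978), no.~4, 159--191.

\bibitem{DM} V.~Derkach and M.~Malamud, \emph{Weyl function of a Hermitian operator and its connection with characteristic function}, arXiv:1503.08956.

\bibitem{Liv} M.~S. Liv\v{s}ic, \emph{On a class of linear operators in Hilbert space}, Mat. Sb. \textbf{19(61)} (1946), 239--262.

\bibitem{NV} N.~Nikolski and V.~Vasyunin, \emph{Elements of spectral theory in terms of the free function model. Part I: Basic constructions}, in Holomorphic Spaces, MSRI Publ. 33, Cambridge Univ. Press, 1998.

\bibitem{Pav} B.~S. Pavlov, \emph{On conditions for separation of the spectral components of a dissipative operator}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 123--148.

\bibitem{Sch} J.~J. Sch\"affer, \emph{On unitary dilations of contractions}, Proc. Amer. Math. Soc. \textbf{6} (1955), 322.

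\bibitem{NF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici and L.~K\'erchy, \emph{Harmonic Analysis of Operators on Hilbert Space}, 2nd ed., Springer, 2010.

\bibitem{Vas} V.~I. Vasyunin, \emph{Construction of the functional model of B.~Sz.-Nagy and C.~Foias}, Zap. Nauchn. Sem. LOMI \textbf{73} (1977), 16--23; English transl., J. Soviet Math. \textbf{34} (1986), 2028--2033.

\bibitem{W1} Y.~Wang, \emph{Complex analysis of symmetric operators. I}, arXiv preprint, August 2024.

\bibitem{W2} Y.~Wang, \emph{A new functional model for contractions}, arXiv:2503.13977.
\end{thebibliography}

\end{document}
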